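\documentclass{amsart}
\usepackage{amssymb}

\newfont{\cyr}{wncyr10}
\newcommand{\Sha}{\mbox{\cyr Sh}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\co}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\gp}{\mathfrak P}
\newcommand{\gq}{\mathfrak Q}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gc}{\mathfrak c}
\newcommand{\p}{\mathfrak p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bk}{\mathbf k}
\newcommand{\f}{\mathrm f}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ch}{char}
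\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{BigThm}{Theorem}
\renewcommand{\theBigThm}{\Alph{BigThm}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Howard's divisibility for Heegner points]
{A short proof of Howard's divisibility for Heegner points on abelian
varieties of $\mathrm{GL}_2$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G10, 11R23}

\begin{document}

\begin{abstract}
Howard established one divisibility in Perrin-Riou's main conjecture for
the abelian varieties attached to Hilbert modular forms. We give a new
proof. The Selmer modules are described by two Lagrangian submodules of a
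free module over the Iwasawa algebra, and Kolyvagin's descent becomes
linear algebra at each height-one prime. The proof uses neither
specializations of the Iwasawa algebra nor the Cassels--Tate pairing, and
it also bounds the $\mu$-invariant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $g$, and let $E/F$ be a totally
imaginary quadratic extension, with character $\epsilon$ and relative
discriminant $D$. Let $\phi$ be a Hilbert newform of parallel weight $2$
on $\Gamma_0(N)$, where $N$ is prime to $D$ and $\epsilon(N)=(-1)^{g-1}$.
Zhang \cite{zhang} attaches to these data a Shimura curve over $F$ and a
quotient $A$ of its Jacobian, on which an order $\co$ of the Hecke field
$F_\phi$ acts. The CM points of the curve give a Heegner point
$h[\gc]\in A(E[\gc])$ for each ideal $\gc$ of $F$ prime to $ND$, where
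$E[\gc]$ is the ring class field of conductor $\gc$.

We work in the setting of \cite{howard-gl2}. Choose an $\co$-linear
polarization of $A$ and a prime $\gp$ of $F_\phi$, of residue
characteristic $p$. Write $O$ for the completion $\co_\gp$, $T$ for the
$\gp$-adic Tate module of $A$, and $\D=O[1/p]/O$. The standing hypotheses
are these.
\begin{enumerate}
\item[(1)] The order $O$ is maximal, and $p$ is prime to $2N$, to the
class number of $E$, to $[\co_E^\times:\co_F^\times]$, and to the degree
of the polarization.
\item[(2)] The representation $\rho$ of $G_F$ on $T$ maps $G_E$ onto
$$G_\gp=\{x\in\mathrm{GL}_2(O):\det x\in\Z_p^\times\}.$$
\end{enumerate}
Let $S_\gp(A_{/K})$ and $\Sel_{\gp^\infty}(A_{/K})$ be the compact and
discrete $\gp$-power Selmer groups of $A$ over a number field $K$, and put
$h_E=\Norm_{E[1]/E}h[1]$. The first result is Howard's form of the theorem
of Kolyvagin, Kolyvagin--Logachev and Zhang.

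\begin{BigThm}\label{A}
If $h_E$ has infinite order, then $\Sha(A_{/E})[\gp^\infty]$ is finite,
$S_\gp(A_{/E})\cong O$, and
$$\Sel_{\gp^\infty}(A_{/E})\cong\D\oplus M\oplus M$$
for an $O$-module $M$ with $\len M\le\len\big(S_\gp(A_{/E})/Oh_E\big)$.
\end{BigThm}

For the main result, suppose also that $p$ is unramified in $E$, that $F$
has only one prime $\p$ above $p$, and that $A$ is ordinary at $\p$. Let
$E_k$ be the maximal $p$-extension of $E$ in $E[\p^{k+1}]$. The union
$E_\infty$ of these fields has Galois group $\Gamma\cong\Z_p^g$ over $E$.
Put $\Lambda=O[[\Gamma]]$, and let $\iota$ be its involution
$\gamma\mapsto\gamma^{-1}$. Let
$$h_k=\Norm_{E[\p^{k+1}]/E_k}h[\p^{k+1}],$$
let $H_k\subset A(E_k)\otimes_\co O$ be the $\Lambda$-span of
$h_0,\dots,h_k$, and put
\begin{gather*}
H_\infty=\varprojlim H_k,\qquad S=\varprojlim S_\gp(A_{/E_k}),\\
X=\varprojlim\Hom_O\big(\Sel_{\gp^\infty}(A_{/E_k}),\D\big).
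\end{gather*}

\begin{BigThm}\label{B}
If some $h_k$ has infinite order, then
\begin{enumerate}
\item $H_\infty$ and $S$ are free $\Lambda$-modules of rank one;
\item $\rank_\Lambda X=1$;
\item the torsion submodule $X_\tors$ is pseudo-isomorphic to $M\oplus M$
for some $\Lambda$-module $M$;
\item the characteristic ideal of $M$ satisfies $\ch(M)^\iota=\ch(M)$;
\item $\ch(M)$ divides $\ch(S/H_\infty)$.
\end{enumerate}
Parts \textup{(c)} and \textup{(d)} hold with no assumption on the $h_k$.
\end{BigThm}

This contains the main theorem of \cite{howard-gl2}, which is one half of
a conjecture modelled on Perrin-Riou's \cite{pr}. That theorem gives a
pseudo-isomorphism $X_\tors\sim M'\oplus M'\oplus M_\gp$, with $\ch(M')$
prime to $\gp\Lambda$ and $\ch(M_\gp)$ a power of $\gp\Lambda$, and
asserts (d) and (e) for $M'$. To recover it, write $M\sim M'\oplus M''$,
where $M''$ is the part supported at $\gp\Lambda$, and take
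$M_\gp=M''\oplus M''$. For elliptic curves over $\mathbf Q$ under the
classical Heegner hypothesis, the prime $\gp\Lambda$ was already included
in \cite{howard}, which built on work of Bertolini \cite{bertolini} and of
Mazur and Rubin \cite{mr}.

Howard's proof has two stages. The first is a bound for Kolyvagin systems
over rings of $p$-adic integers, which rests on Flach's Cassels--Tate
pairing \cite{flach} and on stub Selmer modules. The second approximates
each height-one prime of $\Lambda$ by a sequence of specializations, and
needs control theorems that are uniform along the sequence. This is
delicate when $g>1$. Fouquet's extension to Hida families \cite{fouquet}
also proceeds by specialization. Sweeting \cite{sweeting} streamlined
Euler system arguments by patching sequences of auxiliary primes. Her
method was developed by Loeffler and Zerbes \cite{lz} and by Angurel
\cite{angurel}, who allows coefficients in an Iwasawa algebra. The work
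closest to ours is that of Marannino and Zerman \cite{mz}. They carry out
the first stage with patched Heegner classes, for non-ordinary forms over
$\mathbf Q$, and then pass from character twists to characteristic ideals
as in the second stage.

We replace both stages by one argument. All Galois cohomology is done with
the classical $p^j$-Selmer groups of $A$ over $E_j$, and we retain only
their images at auxiliary primes. In the limit these give Lagrangian
submodules $L$ and $W$ of a free quadratic $\Lambda$-module $V$, with
$$S\cong L\cap W,\qquad X\cong V/(L+W).$$
Part (c) is then the normal form of an alternating matrix. For (e) we
localize at a height-one prime. Adding an auxiliary prime at which the
Kolyvagin class is nonzero preserves the length of $X_\tors$ minus twice
the divisibility index of that class. We add primes until the localized
$X$ is cyclic, and then this difference is visibly at most zero. The
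number of variables is irrelevant, and Theorem \ref{A} is the case
$\Gamma=1$.

Several ingredients are borrowed. The passage to the limit is Sweeting's
idea, here in the form of a diagonal argument. Lemma \ref{chebotarev} and
Proposition \ref{classes} are Kolyvagin's, as presented in
\cite{gross,mccallum}, with the transverse condition of \cite{mr}. The
regularized Heegner points go back to \cite{pr}. Removing a bounded power
of $p$ by descending from a higher level is a device of
\cite[\S4.6]{rubin}, also used in \cite{howard-gl2}. Descriptions of
Selmer groups by auxiliary primes, pairs of Lagrangians, or skew matrices
appear in \cite{bd,poonen-rains,bklpr,organizing}. Lemmas \ref{defect} and
\ref{residual} are counterparts of results in \cite[\S1.5]{howard}; see
also \cite{zanarella}. An Euler system argument over a localization of the
cyclotomic Iwasawa algebra is given in \cite{xu}. Our contribution is the
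exact description over $\Lambda$ in Section \ref{limit}, together with the
descent that it permits.

\bigskip

We prove the two theorems together. \emph{Case B} is the setting of
Theorem \ref{B}. In \emph{Case A} we assume only (1) and (2), put $E_k=E$,
$\Gamma=1$ and $\Lambda=O$, and define $S$ and $X$ by the same formulas.
Fix a complex conjugation $\tau\in G_F$. For $j\ge1$ put
$$T_j=T/p^jT,\qquad\Gamma_j=\Gal(E_j/E),\qquad
\Lambda_j=(O/p^j)[\Gamma_j]=\Lambda/I_j.$$
If $V$ is a free $\Lambda$-module, $V_j$ means $V/I_jV$. We let $\Lambda$
act on duals by $(a\xi)(y)=\xi(ay)$; the other convention gives an
isomorphic $X$, by the proof of (d). A submodule of a module with a
perfect symmetric form is \emph{Lagrangian} if it equals its orthogonal
complement. The absolute norm of an ideal $\ell$ is $\N\ell$, and $a_\ell$
is the Hecke eigenvalue of $\phi$.


\section{Heegner points}

\subsection{Standard facts}

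The module $T$ is free of rank two over $O$, and the polarization gives a
perfect alternating $G_F$-equivariant $O$-bilinear pairing
$T\times T\to O(1)$. Thus $T$ has a basis $e_+,e_-$ with
$\tau e_\pm=\pm e_\pm$. At a prime $\ell\nmid N$ the variety $A$ has good
reduction, and Frobenius satisfies $\Fr^2-a_\ell\Fr+\N\ell=0$. If also
$\ell\nmid p$, this is its characteristic equation on $T$.

Put $\cA(K)=A(K)\otimes_\co O$. Since $O$ is flat over $\co$, the Galois
module $\cA=\cA(\bar K)$ is $p$-divisible, with invariants $\cA(K)$,
torsion $A[\gp^\infty]$, and $\cA[p^j]=T_j$. For the same reason, a point
of infinite order has nonzero image in $\cA(K)$. From now on Heegner
points are viewed in $\cA$.

The field $E[\gc]$ corresponds to
$E^\times\hat F^\times\hat\co_\gc^\times$, where
$\co_\gc=\co_F+\gc\co_E$. So $\tau$ acts on $\Gal(E[\gc]/E)$ by inversion,
and an inert prime $\ell\nmid\gc$ splits completely in $E[\gc]/E$. Let
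$w$ be the number of roots of unity in $E$; it is prime to $p$ by (1). For
a prime $\ell\nmid\gc NDw$ we have
$$[E[\gc\ell]:E[\gc]]=(\N\ell-\epsilon(\ell))/u,$$
where $u$ divides the number of roots of unity of $E$ congruent to $1$
modulo $\gc$. In particular $p\nmid u$, and $u=1$ if $\gc$ is divisible by
a prime above $p$.

We use the classical relations among CM points; see \cite{zhang},
\cite[\S6]{cv} and \cite[\S4]{nekovar}. For a prime $\ell\nmid NDw$,
\begin{equation}\label{norm}
\Norm_{E[\gc\ell]/E[\gc]}h[\gc\ell]=
\begin{cases}
u^{-1}a_\ell\,h[\gc]&\ell\nmid\gc\text{ inert},\\
u^{-1}(a_\ell-\sigma-\sigma^*)h[\gc]&\ell\nmid\gc\text{ split},\\
a_\ell\,h[\gc]-h[\gc/\ell]&\ell\mid\gc,
\end{cases}
\end{equation}
where $\sigma,\sigma^*$ are the Frobenius elements of the two primes above
$\ell$. In the first case, at every place of $\bar F$ above $\ell$,
\begin{equation}\label{congruence}
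h[\gc\ell]\equiv\Fr_\ell\,h[\gc].
\end{equation}

\begin{Lem}\label{image}
If $K$ is a $p$-extension of $E$ inside a ring class field, then
$\rho(G_K)=G_\gp$. In particular $\cA(K)$ is torsion-free.
\end{Lem}

\begin{proof}
The group $G_\gp/\rho(G_K)$ is a quotient of $\Gal(K/E)$, so it is an
abelian $p$-group on which $\tau$ acts by inversion. But
$\rho(\tau)\in G_\gp$, so $\tau$ also acts trivially. As $p$ is odd, the
group is trivial. The last claim holds because $-1\in G_\gp$.
\end{proof}

\subsection{The Heegner module}

Let $m$ be a squarefree product of inert primes not dividing $pNDw$. Let
$E(m)$ be the maximal $p$-extension of $E$ in $E[m]$, and put
$E_k(m)=E_kE(m)$. By class field theory and (1),
$$\Gal(E_k(m)/E)=\Gamma_k\times\prod_{\ell\mid m}G_\ell,$$
where $G_\ell$, the inertia group at $\ell$, is cyclic of order the
$p$-part of $\N\ell+1$. In Case B the primes above $\p$ are totally
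ramified in $E_\infty/E$, and $[E_{k+1}:E_k]=\N\p$.

We define points $z_k(m)\in\cA(E_k(m))$ for $k\ge1$. In Case A, let
$z_k(m)=\Norm_{E[m]/E(m)}h[m]$. In Case B, Frobenius is bijective on the
$\gp$-torsion of the reduction of $A$ at $\p$, which is nonzero by
ordinarity. Hence $a_\p\in O^\times$, and $x^2-a_\p x+\N\p$ has a root
$\alpha\in O^\times$. By the Weil bound, $\alpha\ne\pm1$. Put
\begin{align*}
h_k(m)&=\Norm_{E[m\p^{k+1}]/E_k(m)}h[m\p^{k+1}],\\
z_k(m)&=\alpha^{-k}\big(h_k(m)-\alpha^{-1}h_{k-1}(m)\big).
\end{align*}
By (\ref{norm}), the norm of $h_{k+1}(m)$ to $E_k(m)$ is
$a_\p h_k(m)-h_{k-1}(m)$. So in both cases the $z_k(m)$ are norm
compatible in $k$. Taking norms in (\ref{norm}) and (\ref{congruence})
gives
\begin{equation}\label{euler}
\begin{split}
\Norm_{G_\ell}z_k(m\ell)&=u^{-1}a_\ell\,z_k(m),\\
z_k(m\ell)&\equiv u^{-1}\frac{\N\ell+1}{|G_\ell|}\,\Fr_\ell\,z_k(m),
\end{split}
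\end{equation}
the congruence holding at every place above $\ell$. Write $z_k=z_k(1)$.
Through the Kummer maps, $z=(z_k)$ is an element of $S$. In Case A it is
$h_E$.

\begin{Prop}\label{heegner module}
In Case B we have $H_\infty=\Lambda z$, and $z\ne0$ if some $h_k$ has
infinite order.
\end{Prop}

\begin{proof}
For $1\le k\le n$ we have $h_k=\alpha^kz_k+\alpha^{-1}h_{k-1}$ and
$z_k\in\Lambda z_n$. Hence $H_n=\Lambda z_n+Oh_0$, and $z\in H_\infty$. If
$(x_k)\in H_\infty$, taking the norm of $x_n$ shows that
$x_k\in\Lambda z_k+(\N\p)^{n-k}Oh_0$ for every $n\ge k$. So
$x_k\in\Lambda z_k$, and $(x_k)\in\Lambda z$ because $\Lambda$ is compact.

Write $\epsilon=\epsilon(\p)$. By (\ref{norm}),
$$h_0=u^{-1}(a_\p-1-\epsilon)h_E,\qquad
\Norm_{E_1/E}h_1=a_\p h_0-u^{-1}(\N\p-\epsilon)h_E.$$
It follows that
$\Norm_{E_1/E}z_1=(u\alpha)^{-1}(\alpha-1)(\alpha-\epsilon)h_E$. If $z=0$,
then $h_E=0$ by Lemma \ref{image}. Then $h_0=0$, and inductively every
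$h_k$ vanishes in $\cA$.
\end{proof}


\section{Selmer groups at finite level}

\subsection{Changing the level}

Put $\cH_j=H^1(E_j,T_j)$. This is a $\Lambda_j$-module on which $\tau$
acts $\iota$-semilinearly. For a finite set $\Sigma$ of primes of $F$, let
$\Sel_j^\Sigma\subset\cH_j$ consist of the classes with trivial image in
$H^1(E_{j,v},\cA)$ at every place $v$ not above $\Sigma$. It is a finite
$\tau$-stable submodule. We omit $\Sigma$ when it is empty.

For $j\le k$, the inclusion $T_j\to T_k$ and the projection $T_k\to T_j$,
combined with restriction and corestriction, give maps
$$\res:\cH_j\to\cH_k,\qquad\cor:\cH_k\to\cH_j$$
which preserve these Selmer groups. Since $A(E_k)[\gp]=0$, we have
$H^1(E_k,T_j)=\cH_k[p^j]$, and inflation-restriction gives
\begin{equation}\label{res}
\res:\cH_j\xrightarrow{\ \sim\ }\cH_k[I_j].
\end{equation}
By cofinality, $S=\varprojlim\Sel_j$ and $X=\varprojlim\Hom_O(\Sel_j,\D)$.

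\begin{Lem}\label{local}
There is an integer $b\ge0$ with the following property. Let $K$ be the
completion of some $E_j$ at a finite place $v$, and let $K'/K$ be a finite
extension which is either unramified or a completion of some $E_k$. Then
$p^b$ kills the kernel of $H^1(K,\cA)\to H^1(K',\cA)$. This kernel is
zero if $v\nmid pN$.
\end{Lem}

\begin{proof}
The classes of $H^1(K,A)$ that split over an unramified extension form the
$H^1$ of the residue field with values in the N\'eron component group
\cite[Proposition I.3.8]{milne}. The component group is trivial if
$v\nmid N$. If $v\mid N$ its order does not depend on $j$, because $E_j/E$
is unramified at $v$. This settles the case where $K'/K$ is unramified.

Otherwise we are in Case B and $v\mid p$. Let $B=A[\gp^\infty]$, let $B^+$
be the kernel of reduction on $B$, with Tate module $T^+$, and let
$B^-=B/B^+$. The module $B^-$ is unramified and Cartier dual to $T^+$. For
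good ordinary reduction over a $p$-adic field $K$, the kernel of the
surjection $H^1(K,B)\to H^1(K,\cA)$ is the maximal divisible subgroup of
the image of $H^1(K,B^+)$ \cite[Proposition 4.5]{cg}. As the tower is
totally ramified, $H^0(K,B^-)=H^0(K',B^-)$ is a finite group independent
of $j$ and $k$. Let $p^a$ kill it.

Suppose $y\in H^1(K,B)$ dies in $H^1(K',\cA)$. Its image in $H^1(K,B^-)$
dies over $K'$, so is killed by $p^a$ by inflation-restriction. Thus
$p^ay$ comes from $H^1(K,B^+)$. The quotient of that group by its
divisible part embeds in $H^2(K,T^+)$, which is dual to $H^0(K,B^-)$.
Hence $p^{2a}y$ dies in $H^1(K,\cA)$.
\end{proof}

\begin{Cor}\label{descend}
Let $y\in\cH_{j+b}$. Suppose that at each finite place $v$ not above
$\Sigma$, the image of $y$ in $H^1(E_{j+b,v},\cA)$ dies over an extension
as in Lemma \ref{local}. Then $\cor y\in\Sel_j^\Sigma$.
\end{Cor}

\begin{proof}
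The projection $T_{j+b}\to T_j$ is induced by multiplication by $p^b$ on
$\cA$, which kills these local classes. The infinite places are complex.
\end{proof}

\subsection{Admissible primes}

\begin{Def}
An \emph{$n$-admissible prime} is a prime $\ell\nmid pNDw$ of $F$,
together with a place of $\bar F$ above it, whose Frobenius $\Fr_\ell$
acts on the field $E_n(T_n)$ as $\tau$.
\end{Def}

Such an $\ell$ is inert in $E$, and
$a_\ell\equiv\N\ell+1\equiv0\pmod{p^n}$. Put $\lambda=\ell\co_E$, and let
$j\le n$. Then $E_j\subset E_\lambda$, and $G_{E_\lambda}$ acts trivially
on $T_j$. The group $H^1(E_\lambda,T_j)=\Hom(G_{E_\lambda},T_j)$ is the
direct sum of the unramified homomorphisms and the \emph{transverse} ones,
meaning those that factor through $G_\ell=\Gal(E(\ell)/E)$. Both summands
are stable under $\Fr_\ell$, whose action is an involution that we again
call $\tau$.

By local duality, $(x,y)\mapsto\inv(x\cup\tau y)\in O/p^j$ is a perfect
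form on $H^1(E_\lambda,T_j)$. It is symmetric and $\tau$-invariant,
because the Tate pairing is. Each summand has the shape $\chi\otimes T_j$
for one character $\chi$, and so is isotropic, since $\chi\cup\chi=0$ for
odd $p$. Let $f_\pm$ be the unramified class with
$f_\pm(\Fr_\ell^2)=e_\pm$, and let $t_\pm$ be the dual basis of the
transverse summand. Then $\tau f_\pm=\pm f_\pm$ and $\tau t_\pm=\pm t_\pm$,
and these bases are compatible as $j$ varies.

We can therefore use one model for all admissible primes. Let
$$U=U_\f\oplus U_\tr,\qquad U_\f=\Lambda f_+\oplus\Lambda f_-,\qquad
U_\tr=\Lambda t_+\oplus\Lambda t_-.$$
Give $U$ the symmetric $\Lambda$-bilinear form $\langle\ ,\ \rangle$ for
which $U_\f$ and $U_\tr$ are isotropic and the displayed bases are dual.
Let $\tau$ act $\iota$-semilinearly with the signs above, so that
$\langle\tau x,\tau y\rangle=\langle x,y\rangle^\iota$. Since $\lambda$
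splits completely in $E_j$, the group
$\bigoplus_{v\mid\ell}H^1(E_{j,v},T_j)$ is identified with $U_j$, and
localization becomes
$$\loc_\ell:\cH_j\to U_j,\qquad
y\mapsto\sum_{\gamma\in\Gamma_j}\gamma\cdot(\gamma^{-1}y)_\lambda.$$
Here $y_\lambda$ is the restriction of $y$ to $G_{E_\lambda}$, written in
the basis $f_\pm,t_\pm$. The Selmer condition above $\ell$ is that
$\loc_\ell y\in U_{\f,j}$.

Let $\Sigma$ be an ordered set of $d$ distinct $n$-admissible primes, and
let $V=U^d$ be the orthogonal sum. We obtain a map $\loc:\cH_j\to V_j$
which commutes with $\Lambda$ and $\tau$. For $j\le k\le n$,
\begin{equation}\label{compatible}
\loc(\cor y)=\loc y\bmod I_j,\qquad\loc(\res y)=\nu\loc y,
\end{equation}
where $\nu=p^{k-j}\sum_{\gamma\in\Gal(E_k/E_j)}\gamma\in\Lambda_k$.
Multiplication by $\nu$ is a well-defined injection $V_j\to V_k$.

Write $[a]\in O/p^j$ for the coefficient of the identity in
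$a\in\Lambda_j$. A $\Lambda$-submodule $Y\subset V_j$ has the same
orthogonal complement for $\langle\ ,\ \rangle$ as for the perfect
$O/p^j$-valued form $[\langle\ ,\ \rangle]$. In particular
$Y^{\perp\perp}=Y$.

\begin{Lem}\label{duality}
For $j\le n$, the submodule $\loc(\Sel_j^\Sigma)$ of $V_j$ is Lagrangian.
\end{Lem}

\begin{proof}
By Tate local duality, each local Kummer image is its own orthogonal
complement. For such self-dual conditions, Poitou--Tate duality
\cite[Theorem 1.7.3]{rubin} says that $\loc(\Sel_j^\Sigma)$ is its own
orthogonal complement under the sum of the Tate pairings above $\Sigma$.
That sum is $(x,y)\mapsto[\langle x,\tau y\rangle]$, and
$\loc(\Sel_j^\Sigma)$ is $\tau$-stable.
\end{proof}

\begin{Lem}\label{chebotarev}
Let $C\subset\cH_n$ be a finite $\tau$-stable $O$-submodule, and let
$\psi:C\to T_n$ be an $O$-linear map commuting with $\tau$. There are
infinitely many $n$-admissible primes $\ell$ such that, for all $y\in C$,
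the class $y_\lambda$ is unramified and $y_\lambda(\Fr_\ell^2)=\psi(y)$.
\end{Lem}

\begin{proof}
Let $K=E_n(T_n)$. By Lemma \ref{image}, $\Gal(K/E_n)$ contains $-1$, so
$H^1(K/E_n,T_n)=0$ and $C$ embeds in $\Hom(G_K,T_n)$. Put
$C^*=\Hom_O(C,O/p^n)$ and consider the evaluation map
$$G_K\to\Hom_O(C,T_n)=C^*\oplus C^*.$$
Its image is a subgroup stable under $G_\gp$, hence under the ring
$M_2(O)$ generated by the elementary matrices. So the image is $Y\oplus Y$
for a submodule $Y\subset C^*$. Since $Y$ separates the points of $C$, it
equals $C^*$.

Choose $\sigma\in G_K$ with $y(\sigma)=\psi(y)/2$ for all $y\in C$. Then
$$y\big((\tau\sigma)^2\big)=y(\tau\sigma\tau)+y(\sigma)
=\tau\big((\tau y)(\sigma)\big)+y(\sigma)=\psi(y).$$
Apply the Chebotarev theorem to $\tau\sigma$, in a finite Galois extension
of $F$ which contains $K$ and splits every class in $C$.
\end{proof}

\subsection{Derivative classes}

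For each admissible $\ell$ choose a generator $\sigma_\ell$ of $G_\ell$.
The operator $D_\ell=\sum_{0\le i<|G_\ell|}i\sigma_\ell^i$ satisfies
$(\sigma_\ell-1)D_\ell=|G_\ell|-\Norm_{G_\ell}$. Let $m$ be a product of
distinct $n$-admissible primes, let $j\le n$, and put
$$D_m=\prod_{\ell\mid m}D_\ell,\qquad P_m=D_mz_j(m).$$
By (\ref{euler}), $(\sigma-1)P_m\in p^j\cA(E_j(m))$ for all
$\sigma\in G_{E_j}$. Choose $Y_m\in\cA(\bar F)$ with $p^jY_m=P_m$, and let
$\kappa_j(m)\in\cH_j$ be the class of the cocycle
\begin{equation}\label{cocycle}
\sigma\mapsto(\sigma-1)Y_m-p^{-j}\big((\sigma-1)P_m\big),
\end{equation}
where the division takes place in the torsion-free module $\cA(E_j(m))$.
This is the only class whose restriction to $E_j(m)$ is the Kummer class
of $P_m$. It follows that $\cor\kappa_k(m)=\kappa_j(m)$ for
$j\le k\le n$.

\begin{Prop}\label{classes}
Let $m$ be as above, and let $\ell\nmid m$ be $n$-admissible.
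\begin{enumerate}
\item If $j+b\le n$, then $\kappa_j(m)$ satisfies the Selmer condition at
all places not dividing $m$.
\item For $j\le n$ we have $\loc_\ell\kappa_j(m\ell)\in U_{\tr,j}$.
\item For $j\le n$, the coordinates of $\loc_\ell\kappa_j(m\ell)$ and
those of $\loc_\ell\kappa_j(m)$ generate the same ideal of $\Lambda_j$.
\end{enumerate}
\end{Prop}

\begin{proof}
The image of $\kappa_{j+b}(m)$ in $H^1(E_{j+b},\cA)$ dies over the
extension $E_{j+b}(m)$, which is unramified outside $m$. So (a) follows
from Corollary \ref{descend}.

Write $\Fr=\Fr_\ell$ and $q=\N\ell$. The geometric points of the reduction
of $A$ at $\ell$ form a torsion group whose $\gp$-part is $A[\gp^\infty]$.
Reduction at the chosen place therefore gives a map
$$r:\cA(\bar F)\to A[\gp^\infty]$$
which commutes with the decomposition group and is the identity on
$A[\gp^\infty]$. Inertia acts trivially on the target. We evaluate
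(\ref{cocycle}) on $G_{E_\lambda}$ by applying $r$.

Put $P'=D_mz_j(m\ell)$. Then
$r(P_{m\ell})=\frac12|G_\ell|(|G_\ell|-1)\,r(P')$, so
$r(Y_{m\ell})\in\Z\,r(P')+T_j$. The kernel of $G_{E_\lambda}\to G_\ell$
fixes $E_j(m\ell)$ and $T_j$, hence fixes both $P_{m\ell}$ and
$r(Y_{m\ell})$. Thus $\kappa_j(m\ell)_\lambda$ is transverse. Evaluating
at a lift of $\sigma_\ell$ to inertia, and using (\ref{euler}), we find
\begin{align*}
\kappa_j(m\ell)_\lambda(\sigma_\ell)
&=-r\Big(\frac{|G_\ell|}{p^j}P'-\frac{a_\ell}{up^j}P_m\Big)\\
&=u^{-1}\big(a_\ell-(q+1)\Fr\big)\,r(Y_m).
\end{align*}
On the other hand $G_{E_\lambda}$ fixes $P_m$, so $\kappa_j(m)_\lambda$ is
unramified, with value $(\Fr^2-1)r(Y_m)$ at $\Fr^2$. Since
$a_\ell=\Fr+q\Fr^{-1}$ on $A[\gp^\infty]$, we get
$$\kappa_j(m\ell)_\lambda(\sigma_\ell)
=-u^{-1}q\,\Fr^{-1}\big(\kappa_j(m)_\lambda(\Fr^2)\big).$$
The relations (\ref{euler}) hold for all Galois conjugates of the points,
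so the same calculation applies to the $\Gamma_j$-conjugates of the
classes. Hence $\loc_\ell\kappa_j(m\ell)$ is the image of
$\loc_\ell\kappa_j(m)$ under an isomorphism $U_{\f,j}\to U_{\tr,j}$. This
proves (b) and (c).
\end{proof}


\section{Iwasawa theory}

\subsection{Passage to the limit}\label{limit}

Let $\cN$ be an infinite set of positive integers. Suppose that for each
$j$ we have an object which depends on $n\in\cN$ and ranges over a finite
set, such as a submodule or an element of $V_j$. By a diagonal argument we
may shrink $\cN$ so that, for each $j$, the object is independent of $n$
for $n\gg0$. We then say that it \emph{stabilizes}.

\begin{Def}
A \emph{frame} consists of an integer $d\ge0$, an infinite set $\cN$, and
for each $n\in\cN$ an ordered set $\Sigma_n$ of $d$ distinct
$n$-admissible primes. We require, with $V=U^d$, that
$\loc:\Sel_j^{\Sigma_n}\to V_j$ be injective for all $j\le n$, and that
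its image stabilize.
\end{Def}

By (\ref{res}) and (\ref{compatible}), injectivity need only be checked
for $j=n$. Let $L_j$ be the stable image. By (\ref{compatible}) the $L_j$
form an inverse system. Put $L=\varprojlim L_j\subset V$.

\begin{Prop}\label{lagrangian}
For every frame, $L$ is Lagrangian in $V$.
\end{Prop}

\begin{proof}
Lemma \ref{duality} gives $L\subset L^\perp$. Conversely, let
$x\in L^\perp$, fix $j$, and put $i=j+b$. Since the $L_k$ are finite,
there is a $k\ge i$ such that $L_k$ and $L$ have the same image in $V_i$.
Take $n\in\cN$ large, and let $\nu:V_i\to V_k$ be as in
(\ref{compatible}). Then
$$\langle\nu x,L_k\rangle\subset\nu\big(\langle x,L\rangle+I_i\big)=0.$$
By Lemma \ref{duality}, $\nu x=\loc y$ for some $y\in\Sel_k^{\Sigma_n}$.
The ideal $I_i$ kills $y$, because $\loc$ is injective. So $y=\res y'$
with $y'\in\cH_i$ by (\ref{res}), and $\loc y'=x\bmod I_i$. Corollary
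\ref{descend} gives $\cor y'\in\Sel_j^{\Sigma_n}$. Therefore
$x\bmod I_j$ lies in $L_j$. As $j$ was arbitrary, $x\in L$.
\end{proof}

Now take a frame and a subset $J\subset\{1,\dots,d\}$. Let $W\subset V$ be
the Lagrangian whose $i$-th component is $U_\tr$ for $i\in J$ and $U_\f$
otherwise. Let $m_n$ be the product of the primes of $\Sigma_n$ indexed by
$J$, and shrink $\cN$ so that $\loc\kappa_j(m_n)$ stabilizes. The stable
values are compatible in $j$, and by Proposition \ref{classes}(a),(b) they
define an element $\kappa\in L\cap W$.

\begin{Def}
A \emph{Heegner quadruple} is any $(V,L,W,\kappa)$ obtained in this way.
\end{Def}

\begin{Prop}\label{start}
There is a Heegner quadruple with $X\cong V/(L+W)$ and $S\cong L\cap W$,
the second isomorphism taking $z$ to $\kappa$.
\end{Prop}

\begin{proof}
Let $\gm$ be the maximal ideal of $\Lambda$, and let $Z$ be the
$\gm$-torsion of $\varinjlim\Sel_j$. By (\ref{res}) and Lemma \ref{local},
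$Z$ consists of classes of $\cH_1$ unramified outside $pN$, so it is
finite. Fix $n$ and view $Z$ inside $\cH_n$. Given a nonzero $y\in Z$, put
$C=Oy+O\tau y$. Decomposing $C$ into eigenspaces for $\tau$, we find a
$\tau$-equivariant $\psi:C\to T_n$ with $\psi(y)\ne0$. Lemma
\ref{chebotarev} then gives an $n$-admissible prime with
$\loc_\ell y\ne0$. Choose one such prime for each $y$, all distinct. This
gives a set $\Sigma_n$ of $d=|Z|-1$ primes. The kernel of $\loc$ on
$\Sel_n^{\Sigma_n}$ is a finite submodule of $\Sel_n$ without
$\gm$-torsion, hence zero. After shrinking $\cN$ we have a frame, and we
may assume that the maps $\loc:\Sel_j\to V_j$ also stabilize.

Take $J=\emptyset$. Then $\loc$ identifies $\Sel_j$ with $L_j\cap W_j$,
and $\kappa_j(1)$ is the Kummer class of $z_j$. The inverse limit gives
the assertion on $S$. Since $(L_j\cap W_j)^\perp=L_j+W_j$, the pairing
$(v,y)\mapsto p^{-j}[\langle v,\loc y\rangle]$ gives
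$$V_j/(L_j+W_j)\cong\Hom_O(\Sel_j,\D).$$
These isomorphisms are compatible in $j$, by (\ref{compatible}) and the
identity $p^{-k}[\nu a]=p^{-j}[a]$ for $a\in\Lambda_j$. Inverse limits of
finite modules are exact, so $V/(L+W)\cong X$.
\end{proof}

Write $V^\pm$ for the subgroups of $V$ on which $\tau=\pm1$.

\begin{Prop}\label{extend}
Let $(V,L,W,\kappa)$ be a Heegner quadruple and let $v_\pm\in V^\pm$.
Define $\theta:V\to U_\f$ by
$$\theta(x)=\langle x,v_+\rangle f_++\langle x,v_-\rangle f_-.$$
There is a Heegner quadruple $(V\oplus U,\,L',\,W\oplus U_\tr,\,\kappa')$
such that
\begin{enumerate}
\item the projection $L'\to U_\tr$ is surjective, with kernel
$\{x+\theta(x):x\in L\}$;
\item the coordinates of the $U$-component of $\kappa'$ and those of
$\theta(\kappa)$ generate the same ideal of $\Lambda$.
\end{enumerate}
\end{Prop}

\begin{proof}
For each $n\in\cN$, apply Lemma \ref{chebotarev} to $C=\Sel_n^{\Sigma_n}$
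and the $\tau$-equivariant map
$$\psi(y)=[\langle\loc y,v_+\rangle]\,e_++[\langle\loc y,v_-\rangle]\,e_-.$$
We get a prime $\ell_n\notin\Sigma_n$. Since
$a=\sum_\gamma[\gamma^{-1}a]\gamma$ in $\Lambda_n$, it satisfies
\begin{equation}\label{graph}
\loc_{\ell_n}y=\theta(\loc y)
\end{equation}
for $y\in C$. By (\ref{compatible}), the same holds for
$y\in\Sel_j^{\Sigma_n}$ when $j\le n$.

Append $\ell_n$ to $\Sigma_n$. A class in the enlarged Selmer group which
is unramified above $\ell_n$ lies in $\Sel_j^{\Sigma_n}$, so localization
remains injective. After shrinking $\cN$ we have a frame, and
$J\cup\{d+1\}$ defines the new quadruple. By (\ref{graph}), the kernel of
$L'_j\to U_{\tr,j}$ is $\{x+\theta(x):x\in L_j\}$. In particular
$L'_j\cap U_{\f,j}=0$. Taking orthogonal complements gives
$$L'_j+V_j+U_{\f,j}=V_j\oplus U_j,$$
so $L'_j\to U_{\tr,j}$ is surjective. The inverse limit gives (a).
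Proposition \ref{classes}(c) and (\ref{graph}) give (b) modulo every
$I_j$, which suffices because ideals of $\Lambda$ are closed.
\end{proof}

\subsection{Pairs of Lagrangians}

No further Galois cohomology is needed. Fix a height-one prime $\gq$ of
$\Lambda$, possibly $\gp\Lambda$. The localization $R=\Lambda_\gq$ is a
discrete valuation ring in which $2$ is invertible. Let $\pi$ be a
uniformizer and $\bk$ the residue field, and let a bar denote
$\otimes_R\bk$. Orthogonal complements commute with localization, so
Lagrangians remain Lagrangian over $R$. There they are direct summands of
half the rank, and hence they remain Lagrangian over $\bk$. In this
subsection all modules are tensored with $R$.

\begin{Lem}\label{square}
If $L$ and $W$ are Lagrangian in $V$, the torsion submodule of $V/(L+W)$
has the form $M\oplus M$.
\end{Lem}

\begin{proof}
Suppose $\langle x,y\rangle$ is a unit for some $x\in L$ and $y\in W$. Let
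$V^0=(Rx+Ry)^\perp$. Then $V=Rx\oplus Ry\oplus V^0$,
$L=Rx\oplus(L\cap V^0)$ and $W=Ry\oplus(W\cap V^0)$, and we conclude by
induction on the rank.

Otherwise $\bar L=\bar W$. As $2$ is invertible, $W$ has an isotropic
complement, which the form identifies with $W^*=\Hom_R(W,R)$. By
Nakayama's lemma, $L$ is the graph of a map $W\to W^*$. This map is
alternating because $L$ is isotropic, and its cokernel is $V/(L+W)$. An
alternating matrix over $R$ is congruent to the direct sum of a zero
matrix and blocks
$\left(\begin{smallmatrix}0&a\\-a&0\end{smallmatrix}\right)$.
\end{proof}

For a Heegner quadruple $\bq=(V,L,W,\kappa)$, define the $R$-modules
$$X_\bq=V/(L+W),\qquad S_\bq=L\cap W=\Hom_R(X_\bq,R).$$
If $\kappa\ne0$ and $X_\bq$ has rank one, put
$$\delta(\bq)=\len(X_\bq)_\tors-2\len(S_\bq/R\kappa).$$

Let $\bq'$ be obtained from $\bq$ and $v_\pm$ by Proposition \ref{extend}.
To compare the two inside $V'=V\oplus U$, put
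\begin{gather*}
W^1=W\oplus U_\f,\qquad W^2=W\oplus U_\tr,\qquad
\kappa^1=\kappa+\theta(\kappa),\qquad\kappa^2=\kappa',\\
X^i=V'/(L'+W^i),\qquad S^i=L'\cap W^i,\qquad Y=V'/(L'+W+U).
\end{gather*}
Thus $X^2=X_{\bq'}$ and $S^2=S_{\bq'}$. By Proposition \ref{extend}(a),
the inclusion $V\subset V'$ induces $X_\bq\cong X^1$, and
$x\mapsto x+\theta(x)$ gives $S_\bq\cong S^1$, taking $\kappa$ to
$\kappa^1$. Moreover
\begin{equation}\label{t equals v}
t_\pm=v_\pm\quad\text{in }X^1.
\end{equation}
Indeed, $L'$ contains an element $v+f+t_\pm$ with $v\in V$ and
$f\in U_\f$. Pairing it with $x+\theta(x)$ for $x\in L$ shows that
$v+v_\pm\in L^\perp=L$. So $t_\pm=-v=v_\pm$ in $X^1$.

\begin{Lem}\label{defect}
Suppose $\theta(\kappa)\ne0$. Then $\kappa'\ne0$, and $X_\bq$ and
$X_{\bq'}$ have the same rank. If that rank is one, then
$\delta(\bq)=\delta(\bq')$.
\end{Lem}

\begin{proof}
Let $\eta^1\in U_\f$ and $\eta^2\in U_\tr$ be the $U$-components of
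$\kappa^1$ and $\kappa^2$. By Proposition \ref{extend}(b), the coordinates
of each generate the same nonzero ideal $\pi^eR$. Put
$\Omega=L'\cap(W\oplus U)$. The projection of $\Omega$ to $U$ is
isotropic, so has rank at most two, and it contains the independent
vectors $\eta^1,\eta^2$. It therefore lies in their span over $R[1/\pi]$.
Hence $\rank S^i=1+\rank(L'\cap W)$ for $i=1,2$.

Suppose this rank is one. Then $\Hom_R(Y,R)=L'\cap W=0$, so $Y$ has finite
length. Projecting $\Omega$ to $U_\tr$ gives an exact sequence
$$0\to\Omega/S^1\to U_\tr\to X^1\to Y\to0.$$
Let $s=\len(S^1/R\kappa^1)$. On $X^1$, the functional
$\langle\,\cdot\,,\kappa^1\rangle$ has kernel $X^1_\tors$ and image
$\pi^sR$. On $U_\tr$ it has image $\pi^eR$, and its kernel is
$R\pi^{-e}\eta^2$ because $\langle\eta^2,\eta^1\rangle=0$. The snake lemma
gives an exact sequence
$$0\to\Omega/S^1\to R\pi^{-e}\eta^2\to X^1_\tors\to Y\to\pi^sR/\pi^eR\to0.$$
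The first map takes $\kappa^2$ to $\eta^2$, so its cokernel has length
$$e-\len\big(\Omega/(S^1+R\kappa^2)\big)
=e+s-\len\big(\Omega/(R\kappa^1+R\kappa^2)\big).$$
Adding up lengths, we obtain
$$\delta(\bq)=\len X^1_\tors-2s
=\len Y-\len\big(\Omega/(R\kappa^1+R\kappa^2)\big).$$
The argument is symmetric under exchanging $(U_\f,\kappa^1)$ with
$(U_\tr,\kappa^2)$, so the right side also equals $\delta(\bq')$.
\end{proof}

\begin{Lem}\label{residual}
Let $\bar v_\pm$ be the images of $v_\pm$ in $\bar X_\bq$. There is a
surjection
$$\bar X_{\bq'}\to\bar X_\bq/(\bk\bar v_++\bk\bar v_-)$$
compatible with the maps from $V$.
\begin{enumerate}
\item If $\bar v_+$ and $\bar v_-$ are independent, it is an isomorphism.
\item If $\bar v_\pm\ne0$ and $\bar v_\mp=0$, its kernel is a line,
spanned by the image of $f_\mp$.
\end{enumerate}
\end{Lem}

\begin{proof}
By (\ref{t equals v}), the target is $\bar Y$, and the map is the natural
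one $\bar X^2\to\bar Y$. Let $\Theta=\bar U\cap(\bar L'+\bar W)$. This is
also the projection to $\bar U$ of $\bar L'\cap(\bar W\oplus\bar U)$,
whose orthogonal complement in $\bar V'$ is $\bar L'+\bar W$. Hence
$\Theta$ is Lagrangian in $\bar U$. The kernels of $\bar X^1\to\bar Y$ and
$\bar X^2\to\bar Y$ are, respectively,
$$\bar U/(\Theta+\bar U_\f)\qquad\text{and}\qquad
\bar U/(\Theta+\bar U_\tr).$$
In case (a) the first has dimension two. So $\Theta=\bar U_\f$, and the
second is zero. In case (b) we have
$\Theta+\bar U_\f=\bar U_\f+\bk t_\mp$. Taking complements gives
$\Theta\cap\bar U_\f=\bk f_\pm$. Thus $\Theta$ is spanned by $f_\pm$ and a
vector $t_\mp+af_\mp$, and isotropy forces $a=0$. The second kernel is
then the line spanned by $f_\mp$.
\end{proof}

\subsection{The divisibility}

\begin{Thm}\label{bound}
Let $\bq$ be a Heegner quadruple with $\kappa\ne0$. At every height-one
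prime $\gq$, the module $X_\bq$ has rank one and $\delta(\bq)\le0$.
\end{Thm}

\begin{proof}
Since $\kappa$ is a nonzero functional on $X_\bq$, the rank is positive.
If $\dim\bar X_\bq=1$, then $X_\bq\cong R$ and both claims are clear.

Suppose $\dim\bar X_\bq\ge2$. The images of $V^+$ and $V^-$ together span
$\bar X_\bq$ over $\bk$. Call $\bq$ \emph{mixed} if both images are
nonzero. In that case we can choose $v_\pm\in V^\pm$ with independent
images, for otherwise both images would lie on one line. If $\bq$ is not
mixed, choose $v_\pm\in V^\pm$ so that exactly one has nonzero image.

We may also arrange that $\theta(\kappa)\ne0$. Some standard basis vector
$v$ of $V$ has $\langle\kappa,v\rangle\ne0$, and $v$ lies in $V^+$ or
$V^-$. If $\theta(\kappa)=0$, add $QQ^\iota v$ to whichever of $v_\pm$ has
the same sign as $v$, where $0\ne Q\in\gq$. This leaves $\bar v_\pm$
unchanged.

Let $\bq'$ be given by Proposition \ref{extend}. By Lemma \ref{defect} it
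suffices to prove the theorem for $\bq'$. If $\bq$ is mixed, then
$\dim\bar X_{\bq'}=\dim\bar X_\bq-2$ by Lemma \ref{residual}(a). If not,
say with $\bar v_\pm\ne0$, then by Lemma \ref{residual}(b) the dimension
is unchanged and $\bq'$ is mixed: the image of $f_\mp$ is nonzero, and
that of $V^\pm$ spans the nonzero quotient $\bar X_\bq/\bk\bar v_\pm$. So
the dimension drops after at most two steps, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We are in Case A, with $R=\Lambda=O$ and $z=h_E\ne0$. Apply Lemma
\ref{square} and Theorem \ref{bound} to the quadruple of Proposition
\ref{start}. They give $X\cong O\oplus M\oplus M$, $S\cong O$ and
$\len M\le\len(S/Oh_E)$. Dualizing gives the structure of
$\Sel_{\gp^\infty}(A_{/E})$. Its submodule $\cA(E)\otimes_O\D$ has
positive corank, so the quotient $\Sha(A_{/E})[\gp^\infty]$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
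Take the quadruple of Proposition \ref{start}. By Lemma \ref{square}, each
elementary divisor of $X_\tors$ at each height-one prime occurs an even
number of times. The structure theorem for torsion $\Lambda$-modules gives
(c). Complex conjugation is an $\iota$-semilinear automorphism of $X$, so
$\ch(X_\tors)=\ch(M)^2$ is fixed by $\iota$. This gives (d).

Now suppose some $h_k$ has infinite order. By Proposition
\ref{heegner module}, $H_\infty=\Lambda z$ and $z\ne0$, so Theorem
\ref{bound} applies and gives (b). The module
$S\cong(L+W)^\perp\cong\Hom_\Lambda(X,\Lambda)$ is reflexive of rank one
over a factorial ring, hence free. Its nonzero cyclic submodule $H_\infty$
is free as well, which proves (a). Finally, the inequality $\delta\le0$
says that
$$2\len M_\gq\le2\len(S/H_\infty)_\gq$$
for every height-one prime $\gq$. This is (e).
\end{proof}


\end{document}
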